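\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[Frobenius semisimplicity and division algebras]
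{Frobenius semisimplicity and division algebras over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that each $\ell$-adic cohomology group of a smooth projective
variety over a finite field occurs in the local monodromy of an
automorphic representation of a division algebra over a prescribed
function field. This reduces the semisimplicity conjecture of
Grothendieck and Serre to such representations.
\end{abstract}

\maketitle

\section{Introduction}
Weil proved that the Frobenius endomorphism of an abelian variety over
a finite field acts semisimply on the Tate module. The description of
endomorphism algebras by Tate and Honda rests on this fact.
Grothendieck and Serre conjectured that Frobenius acts semisimply on
all $\ell$-adic cohomology groups of all smooth projective varieties
over finite fields; see \cite{Tate}. This conjecture is open.

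Let $F$ be the function field of a smooth, projective, geometrically
connected curve $X$ over $\F_q$, and let $D$ be a central division
algebra over $F$ of dimension $d^2$. Laumon, Rapoport and Stuhler
\cite{LRS} built a Honda--Tate theory for $\mathcal{D}$-elliptic
sheaves, and used it to attach Galois representations $\sigma(\Pi)$ to
certain automorphic representations $\Pi$ of $D^\times$. By the later
work of L.~Lafforgue \cite{Lafforgue} and of Badulescu and Roche
\cite{BR}, $\sigma(\Pi)$ is defined, and irreducible of dimension $d$,
whenever the transfer of $\Pi$ to $\GL_d$ is cuspidal. We consider only
such $\Pi$.

At a place $o$, the component $\Pi_o$ determines the restriction of
$\sigma(\Pi)$ to the decomposition group up to Frobenius
semisimplification. If $D_o$ is a division algebra, as in Papikian's
study of exceptional $\mathcal{D}$-elliptic sheaves \cite{Papikian},
then no information is lost: the local parameter has only scalar
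automorphisms, so the unipotent part of Frobenius is trivial. In this
paper we show that the situation at a split place is as general as it
can be. Every Frobenius module $H^i(Y)$ occurs there.

\begin{thm}\label{thm-main}
Fix $F$, a place $o$, and a finite set $\Sigma$ of at least two places
with $o\notin\Sigma$. Let $Y$ be a smooth projective variety over the
residue field $\F_o$, and let $i\geq 0$. There are a power $d$ of the
characteristic, an integer $w$, and a continuous representation
$\sigma:\Gal(F^{\mathrm{sep}}/F)\to\GL_d(\Ql)$ such that:
\begin{enumerate}
\item $\sigma$ is unramified outside $\Sigma\cup\{o\}$;
\item $\sigma$ is irreducible on the wild inertia group at each
$x\in\Sigma$;
\item $H^i(Y)(-w)$ is a subquotient of the inertia invariants
$\sigma^{I_o}$, as a Frobenius module;
\item for every central division algebra $D$ over $F$ of dimension
$d^2$ which is split outside $\Sigma$, we have $\sigma\cong\sigma(\Pi)$
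for an automorphic representation $\Pi$ of $D^\times$.
\end{enumerate}
\end{thm}

Let $J(d)$ be the largest size of a Jordan block of Frobenius on
$\sigma(\Pi)^{I_o}$. Here $D$ runs over the algebras in (4), and $\Pi$
runs over the representations unramified outside $\Sigma\cup\{o\}$.

\begin{cor}\label{cor-main}
If $J(d)=1$ for all $d$, or merely $J(d)/\log d\to 0$, then Frobenius
acts semisimply on the $\ell$-adic cohomology of every smooth
projective variety over every finite field of the same characteristic
as $F$.
\end{cor}

For example, it is enough to treat $F=\F_p(t)$, the division algebras
ramified at $0$ and $\infty$, and the single place $t=1$. We stress that
this is a reduction. We do not prove the semisimplicity conjecture, nor
any new case of it.

The closest earlier results known to us are the reductions of the
Riemann hypothesis over finite fields to hypersurfaces, due to Scholl
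\cite{Scholl} and, in an affine form, to Zhang \cite{Zhang}. They
replace a variety by a birational hypersurface and deform the latter.
This changes the cohomology by contributions from varieties of smaller
dimension. Such contributions can be handled by induction when one
studies eigenvalues, but not when one studies Jordan blocks, because
semisimplicity is not preserved by extensions. Our main step,
Theorem \ref{thm-poly}, avoids birational modifications: it finds all of
$H^i(Y)$ in the interior cohomology of one exponential sum on an affine
space.

In \S\ref{sInt} we prove a Thom isomorphism for interior cohomology.
In \S\ref{sPoly} we use it to trivialize the tangent bundle of an
affine variety, and deduce Theorem \ref{thm-poly}. In \S\ref{sMon} we
place any polynomial exponential sum in a family with irreducible local
monodromy. The proofs are completed in \S\ref{sDiv}.

\vspace{0.1in}

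\noindent\textbf{Notation.}

$\bullet$ $p$ is the characteristic of $F$, $\ell\neq p$ is a prime,
and $k$ is an algebraic closure of $\F_o$.

$\bullet$ Varieties are reduced and equidimensional, but need not be
connected. Cohomology is taken after base change to $k$, with
coefficients in $\Ql$ unless a sheaf is indicated. A
\textit{Frobenius module} is a continuous representation of
$\Gal(k/\F_o)$ over $\Ql$.

$\bullet$ $\psi:\F_p\to\Ql^\times$ is a non-trivial character. For a
function $f$, $\cL(f)$ is the associated Artin--Schreier sheaf. Thus
$\cL(f+g)\cong\cL(f)\otimes\cL(g)$ and $\cL(f^p)\cong\cL(f)$.

$\bullet$ $\Aff^n$ is affine $n$-space, and $\A_F$ is the adele ring of
$F$.

$\bullet$ For a place $x$, $F_x$ is the completion, $I_x$ is the
inertia group, and $I_x^+$ is the wild inertia group.

\section{Interior cohomology}\label{sInt}

Let $U$ be a smooth variety over $\F_o$ of dimension $m$, and let $f$
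be a regular function on $U$. Cup product and trace give a pairing
\begin{equation}\label{eq-pair}
H^m_c(U,\cL(f))\times H^m_c(U,\cL(-f))\to\Ql(-m).
\end{equation}

\begin{defn}
The \textit{interior cohomology} $H_!(U,f)$ is the quotient of
$H^m_c(U,\cL(f))$ by the left kernel of (\ref{eq-pair}). By Poincar\'e
duality, it is the image of $H^m_c(U,\cL(f))$ in $H^m(U,\cL(f))$.
\end{defn}

When all $e_j=1$, the next lemma is the cohomological form of the
classical device of counting solutions of $g_1=\dots=g_r=0$ with the
phase $\sum y_jg_j$. We will need arbitrary exponents.

\begin{lem}\label{lem-thom}
Let $B$ be a smooth variety with a function $f$. Let $\pi:E\to B$ be
the total space of a vector bundle $\cE$ of rank $r$. Let $g$ be a
section of $\cE^\vee$, viewed also as a function on $E$, and let
$Z\subset B$ be its reduced zero locus. Assume that $Z$ is smooth of
codimension $r$, and that near each point of $Z$, in a suitable basis,
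$$
g=(x_1^{e_1},\dots,x_r^{e_r}),\qquad e_j\geq 1,
$$
where $x_1,\dots,x_r$ generate the ideal of $Z$. Then
$$
H_!(E,f+g)\cong H_!(Z,f)(-r)
$$
as Frobenius modules.
\end{lem}

\begin{proof}
Let $\iota:Z\to B$ be the inclusion. The sheaf attached to a non-zero
linear form on $\Aff^r$ has no compactly supported cohomology. Hence
proper base change gives
$$
R\pi_!\cL(\pm g)\cong\iota_*\Ql(-r)[-2r].
$$
With $m=\dim Z$, we obtain isomorphisms of Frobenius modules
$$
\theta_\pm:H^m_c(Z,\cL(\pm f))(-r)\xrightarrow{\sim}
H^{m+2r}_c(E,\cL(\pm(f+g))).
$$
The pairing (\ref{eq-pair}) for $E$ is induced by the morphism
$$
R\pi_!\cL(g)\otimes R\pi_!\cL(-g)\to R\pi_!\Ql\cong\Ql(-r)[-2r].
$$
This morphism is an element of $H^{2r}_Z(B,\Ql(r))$. By purity it is
$c$ times the class of $Z$, for a locally constant function $c$ on
$Z\otimes k$. Therefore
$$
\langle\theta_+a,\theta_-b\rangle_E=\langle ca,b\rangle_Z,
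$$
and it suffices to show that $c$ vanishes nowhere.

The formation of $c$ commutes with smooth base change on $B$. Near a
point of $Z$ our data are pulled back from $\Aff^r$ by the smooth map
$(x_1,\dots,x_r)$. So we may assume $B=\Aff^r$ and $f=0$, and by the
K\"unneth formula we may assume $r=1$. We must then show that
(\ref{eq-pair}) is non-zero for $(\Aff^2,yx^e)$.

The map $(x,y)\mapsto(x^e,y)$ is finite and flat of degree $e$, so
pullback along it multiplies the pairing by $e$. Since $e\neq0$ in
$\Ql$, we may assume $e=1$. In that case $R\pi_!\cL(xy)\to
R\pi_*\cL(xy)$ is an isomorphism, because the Fourier transforms with
and without supports agree \cite[Thm. 1.3.1.1]{Laumon}. Both complexes
are supported at $x=0$. Thus $H^2_c(\Aff^2,\cL(xy))\to
H^2(\Aff^2,\cL(xy))$ is an isomorphism of one-dimensional spaces, as
required.
\end{proof}

\section{Polynomial phases}\label{sPoly}

\begin{defn}
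A smooth variety $U$ is \textit{split} if the class of its tangent
bundle $T_U$ lies in the subgroup of $K_0(U)$ generated by line
bundles.
\end{defn}

Open subvarieties and smooth divisors of split varieties are split. So
are products of split varieties, and disjoint unions of split varieties
of the same dimension.

\begin{lem}\label{lem-split}
Let $Y$ be a smooth projective variety over $\F_o$. There are a split
smooth affine variety $U$ and a function $f$ on $U$ such that $H^i(Y)$
is a subquotient of $H_!(U,f)$.
\end{lem}

\begin{proof}
Let $Y'$ be the product of $\mathbf{P}^i$ with the bundle of complete
flags of $T_Y$. Then $Y'$ is split and projective of dimension
$N\geq i$, and $H^i(Y)$ injects into $H^i(Y')$. Fix a projective
embedding of $Y'$, with Lefschetz operator $L$. By Poonen's Bertini
theorem \cite{Poonen} there is a chain of smooth hypersurface sections
over $\F_o$,
$$
Y'=Y_N\supset Y_{N-1}\supset\dots\supset Y_0\supset Y_{-1}=\emptyset,
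\qquad \dim Y_j=j.
$$
Each $U_j=Y_j-Y_{j-1}$ is smooth, affine and split.

Let $V_j$ be the kernel of $L^{N-j+1}$ on $H^j(Y')$. By the hard
Lefschetz theorem \cite[Thm. 4.1.1]{WeilII}, the form $(a,b)\mapsto
\int L^{N-j}ab$ is non-degenerate on $V_j$, and
\begin{equation}\label{eq-prim}
H^i(Y')\cong\bigoplus_{j+2s=i,\ s\geq0}V_j(-s).
\end{equation}
We claim that $V_j$ is a subquotient of $H_!(U_j,0)$.

By the weak Lefschetz theorem, $V_j$ injects into $H^j(Y_j)$, and the
Gysin map from $H^j(Y_{j-1})$ to the cohomology of $Y'$ is injective.
For $a\in V_j$, the Gysin image of $a|_{Y_{j-1}}$ is a multiple of
$L^{N-j+1}a=0$. Hence $a|_{Y_{j-1}}=0$, so $V_j$ lies in the image of
$H^j_c(U_j)\to H^j(Y_j)$. Let $W\subset H^j_c(U_j)$ be its preimage.
On $W$ the pairing (\ref{eq-pair}) is the pullback of a non-zero
multiple of the above form on $V_j$. An element of $W$ which vanishes
in $H_!(U_j,0)$ is orthogonal to $W$, so it maps to zero in $V_j$.
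Thus $V_j$ is a quotient of the image of $W$ in $H_!(U_j,0)$. This
proves the claim.

Now let $U$ be the disjoint union of the varieties
$U_j\times\Aff^{2s}$ with $j+2s=i$, and let $f=x_1y_1+\dots+x_sy_s$ on
$U_j\times\Aff^{2s}$. By Lemma \ref{lem-thom},
$H_!(U,f)\cong\bigoplus H_!(U_j,0)(-s)$. We conclude by
(\ref{eq-prim}).
\end{proof}

For a smooth affine variety $U$, let $K(U)$ be the group of classes of
constant rank in $K_0(U)$, modulo the classes of trivial bundles. Every
element of $K(U)$ is the class of a vector bundle. A bundle of constant
rank has class $0$ if and only if it is stably free.

\begin{lem}\label{lem-K}
Let $U$ be a split smooth affine variety. There are a vector bundle
$\cV$, line bundles $\cA_j$ and integers $e_j\geq1$ such that
$$
T_U\oplus\cV\oplus\cV^\vee\oplus\bigoplus_j
\left(\cA_j\oplus\cA_j^{-e_j}\right)
$$
is stably free.
\end{lem}

\begin{proof}
Let $M\subset K(U)$ be the set of classes of the bundles
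$\cV\oplus\cV^\vee\oplus\bigoplus_j(\cA_j\oplus\cA_j^{-e_j})$. It is
closed under sums and duals, and it contains $v+v^\vee$ for all
$v\in K(U)$. For $u\in M$ we have
$$
-u=u^\vee+(-u)+(-u)^\vee\in M,
$$
so $M$ is a subgroup. We must show that $M$ contains the class of
$T_U$. Since $U$ is split, it suffices to show that $M$ contains the
class $x$ of any line bundle.

For $e\geq1$, both $x+x^{-e}$ and $x^e+x^{-e}$ lie in $M$. Hence
$x^e\equiv x$ modulo $M$. On the other hand, $(1-x)^s=0$ in $K_0(U)$
for $s>\dim U$, and $1$ has class $0$ in $K(U)$. Therefore
$$
0=\sum_{e=1}^s(-1)^e\binom{s}{e}x^e\equiv
\sum_{e=1}^s(-1)^e\binom{s}{e}x=-x \pmod M. \qedhere
$$
\end{proof}

\begin{thm}\label{thm-poly}
Let $Y$ be a smooth projective variety over $\F_o$, and let $i\geq 0$.
There are $n\geq1$, an integer $w$ and a polynomial
$P\in\F_o[T_1,\dots,T_n]$ such that $H^i(Y)(-w)$ is a subquotient of
$H_!(\Aff^n,P)$.
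\end{thm}

\begin{proof}
Take $(U,f)$ as in Lemma \ref{lem-split}, and $\cV$, $\cA_j$, $e_j$ as
in Lemma \ref{lem-K}. Let $B$ be the total space of
$\cV\oplus\bigoplus\cA_j$, with tautological section $(v,(x_j))$. Let
$\cE$ be the pullback to $B$ of $\cV^\vee\oplus\bigoplus\cA_j^{-e_j}$.
The section $g=(v,(x_j^{e_j}))$ of $\cE^\vee$ satisfies the hypothesis
of Lemma \ref{lem-thom}, with $Z=U$. Let $U'$ be the total space of
$\cE$, and put $f'=f+g$. Then $H_!(U',f')$ is a Tate twist of
$H_!(U,f)$. Moreover, $U'$ is smooth and affine, and its tangent bundle
is stably free by Lemma \ref{lem-K}.

By a standard argument, such a variety is a complete intersection.
Indeed, embed $U'$ in $\Aff^N$, with ideal $I$. The conormal module
$I/I^2$ is stably free, so it becomes free after enlarging $N$. Lift a
basis to $g_1,\dots,g_r\in I$. By Nakayama's lemma there is
$h\in 1+I$ with $hI\subset(g_1,\dots,g_r)$. Add a variable $z$ and put
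$g_0=zh-1$. Then $g_0,\dots,g_r$ define a subscheme of $\Aff^{N+1}$
which is isomorphic to $U'$, hence smooth of codimension $r+1$.

Extend $f'$ to a polynomial on $\Aff^{N+1}$, and set
$$
P=f'+y_0g_0+\dots+y_rg_r.
$$
By Lemma \ref{lem-thom}, now with all exponents equal to $1$,
$H_!(\Aff^{N+r+2},P)$ is a Tate twist of $H_!(U',f')$.
\end{proof}

\section{Local monodromy}\label{sMon}

Fix $n\geq 1$ and a power $Q>1$ of $p$. Put
$$
H=T_1^{Q+1}+\dots+T_n^{Q+1}.
$$
Let $S$ be the affine space over $\F_p$ of polynomials $\Phi=H+R$ with
$\deg R\leq Q$. The degree of $H$ is prime to $p$, and $H=0$ is smooth
in $\mathbf{P}^{n-1}$. So the following is a special case of a theorem
of Deligne; see \cite[8.4--8.5]{WeilI} and \cite[3.7.2--3.7.4]{WeilII}.

\begin{thm}\label{thm-del}
For every geometric point $\Phi$ of $S$, the group
$H^j_c(\Aff^n,\cL(\Phi))$ vanishes for $j\neq n$. For $j=n$ it has
dimension $Q^n$ and maps isomorphically to $H^n(\Aff^n,\cL(\Phi))$.
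The $n$-th direct image with compact supports of the universal sheaf
$\cL(\Phi)$ is a lisse sheaf $\cF$ on $S$.
\end{thm}

For a field $K$ of characteristic $p$ and $\Phi\in S(K)$, we write
$\cF_\Phi$ for the resulting representation of the absolute Galois
group of $K$. The computation in the next lemma reflects the well-known
Heisenberg symmetry of the curves $y^p-y=x^{Q+1}$; cf. \cite{GV}.

\begin{lem}\label{lem-heis}
Let $x$ be a place of $F$. Let $b_1,\dots,b_n\in F_x$ have poles whose
orders are distinct and prime to $p$, and put $\Phi_0=H+\sum b_jT_j$.
Then $\cF_\Phi$ is irreducible on $I_x^+$ for all $\Phi$ in a
neighbourhood of $\Phi_0$ in $S(F_x)$.
\end{lem}

\begin{proof}
Let $\cG$ be the lisse sheaf on the $b$-line with stalks
$H^1_c(\Aff^1,\cL(T^{Q+1}+bT))$. By duality and the K\"unneth formula,
$\cG\otimes\cG^\vee$ is, over $k$, the second direct image with compact
supports of
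$$
\cL\left(T^{Q+1}-y^{Q+1}+b(T-y)\right)
$$
along the $(T,y)$-plane. Substitute $T=y+c$. Since
$\cL(yc^Q)\cong\cL(y^Qc^{Q^2})$, this sheaf becomes
$$
\cL\left(y^Q(c+c^{Q^2})+c^{Q+1}+bc\right).
$$
The map $y\mapsto y^Q$ is a universal homeomorphism. Hence integration
over $y$ leaves only the $Q^2$ distinct roots of $c+c^{Q^2}$, and over
$k$ we get
$$
\cG\otimes\cG^\vee\cong\bigoplus_{c+c^{Q^2}=0}\cL(cb).
$$
As $\cF_{\Phi_0}=\bigotimes_j\cG_{b_j}$, the restriction of
$\End(\cF_{\Phi_0})$ to $I_x$ is the sum of the characters
$\cL(c_1b_1+\dots+c_nb_n)$, where each $c_j$ runs over these roots.
Unless all $c_j$ vanish, $\sum c_jb_j$ has a pole of order prime to
$p$, so the character is non-trivial on $I_x^+$. Thus
$\End_{I_x^+}(\cF_{\Phi_0})$ is one-dimensional. The group $I_x^+$ acts
through a finite $p$-group, so it acts irreducibly.

Choose a lattice in $\cF$ over the ring of integers of a finite
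extension of $\mathbb{Q}_\ell$. Its reduction modulo the maximal ideal
is trivialized by a finite \'etale Galois cover $S'\to S$. Twist this
cover by its fibre at $\Phi_0$. The twist has an $F_x$-point above
$\Phi_0$, hence above every nearby $\Phi$, by the implicit function
theorem. For such $\Phi$ the reductions of $\cF_\Phi$ and
$\cF_{\Phi_0}$ are isomorphic. Since $\ell\neq p$, a representation of
a finite $p$-group is determined by its reduction. So $\cF_\Phi$ and
$\cF_{\Phi_0}$ are isomorphic on $I_x^+$.
\end{proof}

\begin{prop}\label{prop-glob}
Let $P\in\F_o[T_1,\dots,T_n]$ have degree at most $Q$. There is a
representation $\sigma$ of $\Gal(F^{\mathrm{sep}}/F)$ of dimension
$Q^n$, satisfying \textup{(1)} and \textup{(2)} of Theorem
\ref{thm-main}, such that $H_!(\Aff^n,P)$ is a subquotient of
$\sigma^{I_o}$.
\end{prop}

\begin{proof}
Let $A=\Gamma(X-\Sigma,\cO_X)$. Lift $P$ to
$\widetilde{P}\in A[T_1,\dots,T_n]$ of degree at most $Q$. Choose large
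distinct integers $a_1,\dots,a_n$ prime to $p$. By Riemann--Roch there
are $b_j\in A$ with a pole of order exactly $a_j$ at every point of
$\Sigma$. There is also a non-zero function $\lambda_0$ which vanishes
on $\Sigma$ and whose only pole is $o$. Put $\lambda=\lambda_0^N$ with
$N\geq1$, and
\begin{equation}\label{eq-family}
\Phi=H(T)+\sum_{j=1}^n b_jT_j+\widetilde{P}(\lambda T)\in S(F),
\qquad \sigma=\cF_\Phi.
\end{equation}
The coefficients of $\Phi$ are regular outside $\Sigma\cup\{o\}$, so
Theorem \ref{thm-del} gives (1).

Let $x\in\Sigma$. As $N\to\infty$, the polynomial
$\Phi-\widetilde{P}(0)$ tends to $H+\sum b_jT_j$ in $S(F_x)$.
Subtracting the constant $\widetilde{P}(0)$ only twists $\sigma$ by a
character. So Lemma \ref{lem-heis} gives (2) for large $N$. Fix such an
$N$.

It remains to study $\sigma$ at $o$. The substitution
$T\mapsto\lambda^{-1}T$, which is defined over $F$, turns $\Phi$ into
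$$
\Psi=\widetilde{P}(T)+\lambda^{-Q-1}H(T)+\lambda^{-1}\sum_j b_jT_j.
$$
This polynomial has coefficients in $\cO_{X,o}$ and reduces to $P$. Let
$\pi$ be the projection from $\Aff^n$ over $\cO_{X,o}$ to
$\Spec(\cO_{X,o})$. The generic stalk of $R^n\pi_!\cL(\Psi)$ is
$\sigma$. Its special stalk is $H^n_c(\Aff^n,\cL(P))$, by proper base
change. Specialization is therefore a map of Frobenius modules
$$
\mathrm{sp}:H^n_c(\Aff^n,\cL(P))\to\sigma^{I_o},
$$
and there is a similar map for $-\Psi$. Cup product and trace define a
morphism of sheaves
$$
R^n\pi_!\cL(\Psi)\otimes R^n\pi_!\cL(-\Psi)\to\Ql(-n),
$$
so $\langle a,b\rangle=\langle\mathrm{sp}(a),\mathrm{sp}(b)\rangle$.
Hence the kernel of $\mathrm{sp}$ lies in the left kernel of
(\ref{eq-pair}). It follows that $H_!(\Aff^n,P)$ is a quotient of the
image of $\mathrm{sp}$.
\end{proof}

\section{Division algebras}\label{sDiv}

Fix an isomorphism $\Ql\cong\mathbb{C}$. We use the following two
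results.

\begin{thm}\label{thm-LJL}\hfill
\begin{enumerate}
\item \textup{(\cite[Thm. VI.9, Cor. VII.5]{Lafforgue})} Let $\sigma$
be an irreducible $d$-dimensional $\ell$-adic representation of
$\Gal(F^{\mathrm{sep}}/F)$, unramified almost everywhere, with
determinant of finite order. Then $\sigma$ corresponds to a cuspidal
representation of $\GL_d(\A_F)$, compatibly with the local Langlands
correspondence at every place, up to Frobenius semisimplification.
\item \textup{(\cite{BR})} Let $D$ be a central division algebra over
$F$ of dimension $d^2$. A cuspidal representation of $\GL_d(\A_F)$
which is supercuspidal at all places where $D$ is ramified is the
transfer of an automorphic representation of $D^\times$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem-aut}
In Theorem \ref{thm-main}, properties \textup{(1)} and \textup{(2)}
imply \textup{(4)}.
\end{lem}

\begin{proof}
By class field theory, a twist of $\sigma$ by a character of
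$\Gal(k/\F_q)$ has determinant of finite order
\cite[Prop. 1.3.4]{WeilII}. This twist is irreducible by (2), so it
corresponds to a cuspidal representation of $\GL_d(\A_F)$. Again by
(2), the components at $\Sigma$ are supercuspidal. Hence this
representation transfers to $D^\times$. To undo the twist, we multiply
by a character of the degree of the reduced norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $P$ as in Theorem \ref{thm-poly}, and choose a power $Q>1$ of $p$
with $Q\geq\deg P$. Proposition \ref{prop-glob} gives a representation
$\sigma$ of dimension $d=Q^n$ which satisfies (1)--(3). Lemma
\ref{lem-aut} gives (4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
Suppose that Frobenius is not semisimple on $H^i(Y)$, where $Y$ is
smooth and projective over a finite field of characteristic $p$. Then
no positive power of Frobenius is semisimple. So we may enlarge the
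ground field until it contains $\F_o$, and regard $Y$ as a variety over
$\F_o$. By Theorem \ref{thm-poly} there is a polynomial $P$ in $n$
variables such that $H_!(\Aff^n,P)$ has a Jordan block of size at least
$2$. Fix a power $Q>1$ of $p$ with $Q\geq\deg P$.

Let $P_r$ be the sum of $r$ copies of $P$ in disjoint sets of
variables. Since $H^j_c(\Aff^n,\cL(\pm P))=0$ for $j<n$, the K\"unneth
formula gives
$$
H_!(\Aff^{nr},P_r)\cong H_!(\Aff^n,P)^{\otimes r}.
$$
This module has a Jordan block of size at least $r+1$. Moreover,
$\deg P_r\leq Q$, so Proposition \ref{prop-glob} and Lemma
\ref{lem-aut} apply to $P_r$ with $d=Q^{nr}$. A division algebra as in
(4) exists, because $\Sigma$ has at least two elements. We obtain
$$
J(Q^{nr})\geq r+1\quad\text{for all }r\geq1.
$$
Hence $\limsup J(d)/\log d\geq 1/(n\log Q)>0$, contrary to the
hypothesis.
\end{proof}

\begin{rem}
The representations constructed in (\ref{eq-family}) are in general
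ramified at $o$, and at the places of $\Sigma$ they are supercuspidal
rather than Steinberg. So Theorem \ref{thm-main} does not place
$H^i(Y)$ in a smooth fibre of the modular varieties of \cite{LRS}. We
do not know whether semisimplicity for those fibres alone would imply
the general conjecture.
\end{rem}

\end{document}
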